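\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{Claim}{Claim}
\newtheorem*{mlemma}{Main Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{Noetherian Bases and Inaccessible Cardinals: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A family of sets is \emph{Noetherian} if each increasing sequence of its members is eventually constant. Soukup and Szentmikl\'ossy proved that every regular space smaller than the first strongly inaccessible cardinal has a Noetherian base. We give a short, self-contained proof of this theorem and of its stronger, local form. To a regular space without a Noetherian base we attach one cardinal, the additivity of a natural ideal, and we show directly that it is strongly inaccessible.
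\end{abstract}

\maketitle

\section{Introduction}

This note concerns the existence of \emph{Noetherian bases}, that is, bases in which no infinite sequence is strictly increasing under inclusion. The notion is due to Lindgren and Nyikos \cite{LiNy76}. By a result of van Douwen (see \cite[Theorem 2.8]{Ta85}), the ordinal spaces having such a base are exactly those below the first strongly inaccessible cardinal. Among $T_1$ spaces there is a ZFC example without one \cite{TaWi88}. Soukup and Szentmikl\'ossy showed that van Douwen's bound is the right one for all regular spaces.

\begin{theorem}[{\cite[Theorem 1.1]{SoSz25}}]\label{tm:main}
Every $T_3$ space whose cardinality is below the first strongly inaccessible cardinal has a Noetherian base.
\end{theorem}

They also showed that it is enough to bound the cardinality locally \cite[Theorem 2.10]{SoSz25}. We prove that version, as Theorem~\ref{tm:local}.

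The proof in \cite{SoSz25} counts regular open sets by means of a maximal strongly disjoint family of homogeneous open sets, and obtains large antichains from the Balcar--Fran\v{e}k theorem \cite{BaFr82}. It stratifies the space by two local cardinal functions and reassembles the strata by induction on cardinals, using a coding lemma at four places.

We need neither the homogeneous sets, the Balcar--Fran\v{e}k theorem, the two stratifications, nor the induction. Instead, we take the least number $\theta$ of Noetherian families of open sets that cannot be replaced by a single one. This cardinal is automatically regular. One application of the coding lemma reduces the problem to open sets which have fewer than $\theta$ points, and whose discrete subsets $D$ satisfy $2^{|D|}<\theta$. Unless $\theta$ is strongly inaccessible, these can be handled through scattered subspaces, where a regular open set is determined by its isolated points.

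Three of our tools already occur in \cite{SoSz25}, and we prove each in full. Lemma~\ref{lm:antichains} is a folklore fact, which is applied there to traces of regular open sets, as it is here. Lemma~\ref{lm:theta}(c) comes from \cite[Lemma 2.4]{SoSz25}. Our Main Lemma is a pared-down form of their coding lemma; its idea, and the device of setting isolated points aside before using it, are theirs. The facts on right-separated spaces in Lemma~\ref{lm:small} are standard (see \cite{Ju80}). What is new is the use of $\theta$ and the reduction to scattered subspaces. We do not treat the Hausdorff case \cite[Problem 1.2]{SoSz25}, or the separate part of \cite{SoSz25} on $\aleph_\omega$.

\section{Noetherian bases}

First we fix the terminology. A family of sets is \emph{Noetherian} if it contains no infinite strictly $\subseteq$-increasing sequence, and \emph{$\lambda$-Noetherian} if it is a union of at most $\lambda$ Noetherian families. A finite union of Noetherian families is Noetherian. An \emph{antichain} is a family of pairwise $\subseteq$-incomparable sets.

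A family of open subsets of a space $X$ is an \emph{outer base} of $Y\subseteq X$ if it includes a neighborhood base in $X$ at each point of $Y$. We call $Y$ \emph{good} if it has a Noetherian outer base. ``Discrete'' always means discrete in the subspace topology.

The first lemma is folklore (compare \cite[Lemma 2.2]{SoSz25} and the MathOverflow post cited there), and we claim no novelty for its proof.

\begin{lemma}\label{lm:antichains}
For every set $I$ and every infinite cardinal $\lambda$, the family $\{T\subseteq I: 2^{|T|}\le\lambda\}$ is a union of at most $\lambda$ antichains.
\end{lemma}

\begin{proof}
We may assume that $I$ is an ordinal. For each $\delta\le I$ of cofinality $\omega$, fix a cofinal sequence $\langle\delta_n:n<\omega\rangle$ in $\delta$. If $e:\gamma\to T$ is the increasing enumeration of $T$, color $T$ by $\gamma$ together with the set
\[
\{\langle\alpha,n,\zeta\rangle\in(\gamma+1)\times\omega\times\gamma:\ \cf\alpha=\omega\text{ and }e(\zeta)<(\sup e[\alpha])_n\}.
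\]
Since $2^{|\gamma|}\le\lambda$, at most $\lambda$ colors occur.

Suppose that $T\subsetneq T'$ have the same color, and let $e,e'$ be their enumerations. Then $e=e'\circ j$, where $j:\gamma\to\gamma$ is strictly increasing and is not the identity. Choose $\zeta_0<j(\zeta_0)$, and put $\zeta_{k+1}=j(\zeta_k)$ and $\alpha=\sup_k\zeta_k$. Then $\cf\alpha=\omega$. As $e(\zeta_k)=e'(\zeta_{k+1})$, the sets $e[\alpha]$ and $e'[\alpha]$ have the same supremum $\delta$. Fix $n$ with $e(\zeta_0)<\delta_n$. Because the colors agree,
\[
e(\zeta_k)<\delta_n\iff e'(\zeta_{k+1})<\delta_n\iff e(\zeta_{k+1})<\delta_n .
\]
Hence $\delta=\sup_k e(\zeta_k)\le\delta_n$, a contradiction.
\end{proof}

\emph{From here through Theorem~\ref{tm:theta}, $X$ is a $T_3$ space without a Noetherian base.}

\begin{definition}
A family $\mc U$ of open subsets of $X$ is \emph{tame} if there is a Noetherian family $\mc N$ of open sets such that every member of $\mc U$ is a union of members of $\mc N$. Let $\theta$ be the least cardinal such that some $\theta$-Noetherian family of open sets is not tame.
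\end{definition}

This cardinal exists because the topology of $X$ is not tame, and it is infinite.

\begin{lemma}\label{lm:theta}\leavevmode
\begin{enumerate}[(a)]
\item The cardinal $\theta$ is regular.
\item A union of fewer than $\theta$ good sets is good.
\item If a subspace $S$ has a $\lambda$-Noetherian base for some $\lambda<\theta$, then $S$ is good.
\end{enumerate}
In particular, discrete sets and sets of size less than $\theta$ are good.
\end{lemma}

\begin{proof}
A union of fewer than $\theta$ tame families is tame, since the union of their Noetherian witnesses is tame. If $\theta$ were singular, every $\theta$-Noetherian family would be a union of $\cf\theta$ tame families, hence tame. This gives (a). A set with a tame outer base is good, which gives (b).

For (c), well-order the open subsets of $X$. Given a Noetherian family $\mc V$ of relatively open subsets of $S$, let $\mc V^*$ consist of the open sets $G$ such that $G\cap S\in\mc V$ and no earlier open $G'\subseteq G$ has $G'\cap S=G\cap S$. Along a strictly increasing sequence in $\mc V^*$ the traces on $S$ would become constant, and from then on the terms would descend in the well-order. So $\mc V^*$ is Noetherian. If $V\in\mc V$ and $U\supseteq V$ is open, then the first open $G\subseteq U$ with $G\cap S=V$ belongs to $\mc V^*$. Thus a base $\bigcup_{\xi<\lambda}\mc V_\xi$ of $S$, with each $\mc V_\xi$ Noetherian, yields the tame outer base $\bigcup_{\xi<\lambda}\mc V_\xi^*$.
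\end{proof}

\subsection*{Large sets}

Call $E\subseteq X$ \emph{large} if there is an antichain of $\theta$ subsets of $E$ that are closed in $X$. Inside such a set, an ordinal below $\theta$ can be recorded by deleting a closed set.

\begin{mlemma}
Let $\mc U$ be a $\theta$-Noetherian family of open sets, each of which includes infinitely many pairwise disjoint large sets. Then $\mc U$ is tame.
\end{mlemma}

\begin{proof}
Write $\mc U=\bigcup_{\xi<\theta}\mc U_\xi$ with each $\mc U_\xi$ Noetherian. For each large $E$, fix a one-to-one enumeration $\langle H(E,\xi):\xi<\theta\rangle$ of a witnessing antichain; its members are non-empty. Well-order the $\omega$-sequences of pairwise disjoint large sets. For an open set $U$, let $s(U)$ be the first such sequence, if there is one, with all but finitely many terms included in $U$.

Let $\mc N$ consist of all the open sets
\[
V=U\setminus H(E_n,\xi),
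\]
where $U\in\mc U_\xi$, $s(U)=\langle E_m:m<\omega\rangle$, and $E_m\subseteq U$ for all $m\ge n$. Each $U\in\mc U$ is the union of two members of $\mc N$, obtained from two values of $n$. For $V$ as displayed we have:
\begin{enumerate}[(i)]
\item $s(V)=s(U)$, because $V\subseteq U$ and $E_m\subseteq V$ for all $m>n$;
\item $n$ is the largest integer with $E_n\not\subseteq V$;
\item $H(E_n,\xi)=E_n\setminus V$ and $U=V\cup E_n$.
\end{enumerate}

Let $V_0\subseteq V_1\subseteq\cdots$ be in $\mc N$, with $V_k$ obtained from $U_k$, $\xi_k$ and $n_k$. The sequences $s(V_k)$ are non-increasing in the well-order. Dropping finitely many terms, we may assume that they all equal one sequence $\langle E_m:m<\omega\rangle$. By (i) and (ii) the $n_k$ are then non-increasing, so we may assume that they all equal $n$. By (iii) the sets $H(E_n,\xi_k)$ form a chain, so all $\xi_k$ equal one $\xi$. By (iii) again, $U_0\subseteq U_1\subseteq\cdots$. This sequence lies in $\mc U_\xi$, so it is eventually constant, and hence so is $\langle V_k:k<\omega\rangle$. Thus $\mc N$ is Noetherian.
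\end{proof}

\subsection*{Locally small spaces}

\begin{lemma}\label{lm:small}
Let $\lambda<\theta$ be an infinite cardinal. Suppose that $Y=\bigcup_{\alpha<\sigma}U_\alpha$, where each $U_\alpha$ is open, $|U_\alpha|<\theta$, and $2^{|D|}\le\lambda$ for every discrete $D\subseteq U_\alpha$. Then $Y$ is good.
\end{lemma}

\begin{proof}
Partition $Y$ into the pieces $P_\alpha=U_\alpha\setminus\bigcup_{\beta<\alpha}U_\beta$. Call $S\subseteq Y$ a \emph{selector} if it has at most one point in each piece.

\begin{Claim}
Every selector is good, and every $U_\alpha$ meets at most $\lambda$ pieces.
\end{Claim}

\begin{proof}[Proof of the Claim]
Well-order a selector $S$ by the indices of the pieces. A point $p\in S\cap P_\beta$ is the last point of its neighborhood $S\cap U_\beta$. Hence the first point of any non-empty open subset of $S$ is isolated in $S$, and so the set $I$ of isolated points of $S$ is dense in $S$.

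Let $\mc B$ consist of the regular open subsets of the space $S$ that are included in some $U_\beta$. By regularity, $\mc B$ is a base of $S$. For $V\in\mc B$ we have $V=\inte_S\cl_S(V\cap I)$, so the monotone map $V\mapsto V\cap I$ is injective on $\mc B$. Also $2^{|V\cap I|}\le\lambda$, as $I$ is discrete. By Lemma~\ref{lm:antichains}, $\mc B$ is a union of at most $\lambda$ antichains. So $S$ is good by Lemma~\ref{lm:theta}(c).

If moreover $S\subseteq U_\alpha$, then $|S|\le|\mc B|\le2^{|I|}\le\lambda$, because each point of $S$ is the last point of a member of $\mc B$. Choosing one point from each non-empty $U_\alpha\cap P_\beta$ gives the second assertion.
\end{proof}

\noindent\textbf{Case 1.} $\theta=\lambda^+$.

Every piece has size at most $\lambda$, so $Y$ is a union of $\lambda$ selectors. It is good by the Claim and Lemma~\ref{lm:theta}(b).

\medskip
\noindent\textbf{Case 2.} $\theta>\lambda^+$.

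By the Claim, we can choose $c(\alpha)<\lambda^+$ recursively so that $c(\alpha)\ne c(\beta)$ whenever $\beta<\alpha$ and $U_\alpha$ meets $P_\beta$. Since $U_\alpha$ misses all later pieces, $U_\alpha\cap P_\beta=\emptyset$ for any distinct $\alpha,\beta$ with $c(\alpha)=c(\beta)$.

As $|P_\alpha|<\theta$, the set $P_\alpha$ has a Noetherian outer base $\mc B_\alpha$. We may assume that its members meet $P_\alpha$ and are included in $U_\alpha$. For distinct $\alpha,\beta$ with $c(\alpha)=c(\beta)$, no member of $\mc B_\alpha$ then includes a member of $\mc B_\beta$. So for each $\xi<\lambda^+$, the family $\bigcup_{c(\alpha)=\xi}\mc B_\alpha$ is a Noetherian outer base of $\bigcup_{c(\alpha)=\xi}P_\alpha$. Thus $Y$ is a union of $\lambda^+<\theta$ good sets, and is good.
\end{proof}

\begin{theorem}\label{tm:theta}
The cardinal $\theta$ is strongly inaccessible.
\end{theorem}

\begin{proof}
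Let $\mc W$ be the family of open sets whose closure is not large. Put $Y=\bigcup\mc W$ and $R=X\setminus Y$. By regularity, every neighborhood of a point of $R$ is large.

\begin{Claim}
$Y$ is not good.
\end{Claim}

\begin{proof}[Proof of the Claim]
Suppose that it is. The isolated points of the subspace $R$ form a discrete set, so adding them to $Y$ gives a good set $Z$. Hence the open sets included in $Z$ form a tame family.

Any other open set $U$ contains a non-isolated point $p$ of $R$. Starting from $G_0=U$, choose recursively $q_n\in (R\cap G_n)\setminus\{p\}$ and disjoint open sets $E_n,G_{n+1}\subseteq G_n$ with $q_n\in E_n$ and $p\in G_{n+1}$. The $E_n$ are pairwise disjoint large subsets of $U$.

By the Main Lemma, every $\theta$-Noetherian family of open sets is therefore the union of two tame families, and so is tame. This contradicts the definition of $\theta$.
\end{proof}

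Let $U\in\mc W$. The singletons form an antichain of closed sets, so $|U|<\theta$. It follows that $\theta>\omega$, since otherwise $Y$ would be discrete, hence good. Moreover,
\begin{equation}\tag{$*$}
2^{|D|}<\theta\quad\text{for every discrete }D\subseteq U.
\end{equation}
This is clear for finite $D$. An infinite $D$ has an antichain of $2^{|D|}$ subsets: identify $D$ with $D\times2$ and take the graphs of the functions $D\to2$. Since $\overline A\cap D=A$ for all $A\subseteq D$, the closures of these subsets form an antichain of the same size. They lie in $\overline U$, which is not large, so $(*)$ holds.

Suppose that $2^\nu\ge\theta$ for some cardinal $\nu<\theta$. Since $\theta$ is regular and uncountable,
\[
\lambda=\aleph_0+\sup\{2^\kappa:\kappa<\nu\text{ and }2^\kappa<\theta\}<\theta .
\]
Every $D$ as in $(*)$ has $|D|<\nu$, and hence $2^{|D|}\le\lambda$. So $Y$ is good by Lemma~\ref{lm:small}, contrary to the Claim. Thus $\theta$ is also a strong limit.
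\end{proof}

Theorem~\ref{tm:main} is the case $\mu=|X|$ of the following local form.

\begin{theorem}\label{tm:local}
Let $\mu$ be a cardinal such that no cardinal $\le\mu$ is strongly inaccessible. If every point of a $T_3$ space $X$ has a neighborhood of size at most $\mu$, then $X$ has a Noetherian base.
\end{theorem}

\begin{proof}
Otherwise $\theta$ is defined, and it is strongly inaccessible by Theorem~\ref{tm:theta}. Hence $\mu<\theta$, and so $\lambda=\aleph_0+2^\mu<\theta$. Lemma~\ref{lm:small}, applied to a cover of $X$ by open sets of size at most $\mu$, shows that $X$ is good. So $X$ has a Noetherian base, a contradiction.
\end{proof}

For the same $\mu$, Theorem~\ref{tm:theta} also shows that every $T_3$ space with a $\mu$-Noetherian base has a Noetherian base, whatever the size of its open sets. Indeed, in a counterexample we would have $\mu<\theta$, and the given base would be tame.

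\end{document}
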